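\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newcommand{\real}{\mathbb{R}}
\newcommand{\dd}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\cW}{{\mathcal W}}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{Ex}{Example}

\begin{document}

\title[Generic singularities of sub-Riemannian minimal surfaces]
{Sub-Riemannian minimal surfaces in Darboux coordinates\\
and their generic singularities in the $(2,3)$ case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shcherbakova's theorem on generic singular points of
minimal surfaces in contact sub-Riemannian $3$-manifolds. In Darboux coordinates
such a surface is described by one function of two variables. Completing the
square in this function leads to a chart in which the surface is the standard
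Whitney umbrella and its singular set is a coordinate axis. Both assertions of
the theorem are read off from this chart, without any classification theorem of
singularity theory. We compute the chart for an example in the Heisenberg group.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth surface in a Riemannian $3$-manifold has a normal line at every point.
In a contact sub-Riemannian manifold $(M,\Delta)$ the horizontal normal is lost
at the {\it characteristic points}, where the surface is tangent to $\Delta$,
and the minimal surface equation degenerates there. Cheng, Hwang, Malchiodi and
Yang \cite{CHMY} showed that on a regular minimal surface in the Heisenberg group
these points are isolated or form curves; for general contact $3$-manifolds see
also \cite{Galli}. Shcherbakova \cite{Sh} allowed the surface itself to be
singular. She defined a minimal surface $W$ as the projection $\pi[\cW]$ of a
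{\it generating surface} $\cW$, made of trajectories of a certain vector field
on the unit circle bundle of $\Delta$, and described the generic singularities
of this projection. Her main result is the following; the terminology is recalled
in Section 1.

\vspace{5pt}
\noindent{\bf Theorem 1} (\cite{Sh}). {\it Suppose that a generating surface
$\cW$ is regular at $\bar q$, and that $W=\pi[\cW]$ has a generic singular
characteristic point at $q=\pi[\bar q]$. Then, near $q$:\\
a) the characteristic points of $W$ fill one smooth embedded curve, which $q$
divides into two simple singular curves;\\
b) $W$ is Whitney's umbrella: in suitable smooth coordinates on $\cW$ and $M$,
centered at $\bar q$ and $q$, the projection is
$(\tau,\sigma)\mapsto(\tau^2,\sigma,\tau\sigma)$.}
\vspace{5pt}

The only proof we know is that of \cite{Sh}, to whose arXiv text we refer
throughout. It starts by expanding the linearized flow in iterated Lie brackets
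and structural constants. For a), it solves an equation of quadratic type with
variable coefficients, glues the two square-root branches, and makes a second
expansion to check that their points are regular. For b), a separate computation
verifies the hypothesis of Whitney's recognition theorem for the umbrella
\cite{Wh1}, which is quoted.

Here we need none of these steps. In Darboux coordinates $W$ takes the form
$$
(x,s)\mapsto\big(x,\;u_x(x,s),\;u(x,s)\big),
$$
and its characteristic points are the zeros of $u_s$. Genericity means
$u_{ss}\ne0$, so up to sign $u=c(x)+\tau^2$. This one function $\tau$ is both the
equation of the characteristic set and the first parameter of the umbrella. Thus
a) comes together with b), and there are no branches to glue. Apart from calculus
and the flow-box theorem, the only fact used without proof is Borel's lemma on
functions with prescribed derivatives.

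The tools are classical, and our contribution is only their application to this
problem. Surfaces of the above form belong to the theory of envelopes, where they
are known as differential equations of Clairaut type. The closest work in that
direction is by Davydov, Ishikawa, Izumiya and Sun \cite{DIIS}: their list of
generic singularities of such equations contains an umbrella, with a finer normal
form than the one needed here. We do not use their results. Reducing a map to a
fold and splitting the remaining component into even and odd parts is a standard
device (see Mond \cite{Mond}). It rests on Whitney's lemma on even functions
\cite{Wh2}, whose usual proof we include.

\section{Minimal surfaces in contact sub-Riemannian $3$-manifolds}

This section only recalls the definitions of \cite{Sh}. All objects are
$C^\infty$, and neighborhoods are shrunk whenever necessary.

\subsection{Contact structures and generating surfaces}

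Let $\dim M=3$, and let $\Delta={\rm Ker}\,\omega$, $\omega\wedge d\omega\ne0$, be
a contact distribution with a Euclidean norm $\|\cdot\|_\Delta$. Put
$$
S_\Delta M=\{(q,v):\ v\in\Delta_q,\ \|v\|_\Delta=1\},\qquad \pi(q,v)=q.
$$
Take an orthonormal frame $X_1,X_2$ of $\Delta$, normalize $\omega$ by
$d\omega(X_1,X_2)=\pm1$, and write $[X_1,X_2]=-\sum_{k=1}^3c_{12}^kX_k$, where
$X_3$ is the Reeb field. In terms of the angle $\vp$ between $X_1$ and $v$, the
characteristic field of the minimal surface equation is
$$
V=\cos\vp\,X_1+\sin\vp\,X_2-(c_{12}^1\cos\vp+c_{12}^2\sin\vp)\,\dd_\vp .
$$
The only property of $V$ used in the proof is
\begin{equation}\label{V}
\pi_*V(q,v)=v .
\end{equation}

\begin{defi}
The generating surface $\cW$ of a curve $\Gamma$ in $S_\Delta M$ is the
parametrized surface $(t,s)\mapsto e^{tV}\Gamma(s)$. Its regular points are those
where this map is an immersion. The corresponding minimal surface $W=\pi[\cW]$ is
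parametrized by $f(t,s)=\pi[e^{tV}\Gamma(s)]$.
\end{defi}

Shifting $t$ and $s$, we assume that the point under study is
$\bar q=(q,v)=\Gamma(0)$. As in \cite{Sh}, local statements about $W$ concern the
image of a small piece of $\cW$ around $\bar q$.

\subsection{Characteristic points}

By (\ref{V}), the curves $s={\rm const}$ on $W$ are horizontal and have unit
speed. In particular, $df$ has rank $1$ or $2$.

\begin{defi}
A point of $W$ is characteristic if $f^*\omega$ vanishes there. A characteristic
point is regular if ${\rm rank}\,df=2$ and singular if ${\rm rank}\,df=1$. A curve
of regular characteristic points is a simple singular curve. A singular
characteristic point $q=f(0,0)$ is generic if
\begin{equation}\label{gen}
\frac{d}{ds}\Big|_{s=0}\omega(\gamma'(s))\ne0,\qquad\gamma=\pi\circ\Gamma .
\end{equation}
\end{defi}

\noindent{\bf Remark.} The function $\omega(\gamma')$ is the $X_3$-component of
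$\Gamma'$, denoted $\xi_3$ in \cite{Sh}. So (\ref{gen}) is exactly the genericity
assumption of \cite[Section 2.3]{Sh}.

\section{Structure of minimal surfaces near a generic singular point}

\subsection{Minimal surfaces in Darboux coordinates}

We first express the above definitions through a single function.

\begin{proposition}\label{P1}
Let $\bar q$ be a regular point of $\cW$. There are coordinates $(x,y,z)$ centered
at $q$, with $\Delta={\rm Ker}(dz-y\,dx)$, such that $(x,s)$ are parameters on
$\cW$ and
\begin{equation}\label{jet}
f(x,s)=\big(x,\;u_x(x,s),\;u(x,s)\big)
\end{equation}
for a smooth function $u$. The characteristic points are given by $u_s=0$. If $q$
is a generic singular characteristic point, then
\begin{equation}\label{cond}
u_s=u_{sx}=0,\qquad u_{ss}\ne0,\qquad u_{sxx}\ne0\qquad\text{at }(0,0).
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Rectify a horizontal vector field independent of $v$ at $q$.
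This gives coordinates $(x,\tilde y,z)$ centered at $q$ in which $\dd_{\tilde y}$
is horizontal and, after a linear change, $v=\dd_x$ at $q$. Then
$\omega=b\,(dz-y\,dx)$ for some functions $b\ne0$ and $y$, with $y(q)=0$. Since
$0\ne\omega\wedge d\omega=b^2dx\wedge dy\wedge dz$, the functions $(x,y,z)$ are
coordinates.

As $dx(v)=1$, we can replace the parameter $t$ on $\cW$ by $x$. Let $u(x,s)$ be
the $z$-component of $f$. The curves $s={\rm const}$ are horizontal, so the
$y$-component is $u_x$. This proves (\ref{jet}) and gives
$$
f^*\omega=b\,u_s\,ds,\qquad f_x=(1,u_{xx},u_x),\qquad f_s=(0,u_{sx},u_s).
$$
Hence a point is characteristic iff $u_s=0$, and singular characteristic iff
$u_s=u_{sx}=0$.

Assume that the latter holds at the origin. The curve $\Gamma$ has an equation
$x=x_0(s)$, and $\omega(\gamma'(s))=b\,u_s(x_0(s),s)$ has derivative
$b(q)\,u_{ss}(0,0)$ at $s=0$. So (\ref{gen}) means $u_{ss}(0,0)\ne0$.

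Finally, by (\ref{V}) the point of $\cW$ with parameters $(x,s)$ is
$(f,f_x/\|f_x\|_\Delta)$, which is a smooth function of $(x,u,u_x,u_{xx})$. If
$u_{sxx}$ also vanished at the origin, so would the $s$-derivative of this point,
contrary to the regularity of $\bar q$. $\square$

\subsection{Even and odd parts of a smooth function}

Recall Borel's lemma \cite[Theorem 1.2.6]{Hor}: for any smooth functions
$a_0(x),a_1(x),\dots$ on an interval around $0$, there is a smooth function
$a(x,w)$ near $(0,0)$ with $\dd_w^ja(x,0)=a_j(x)$ for all $j$.

\begin{proposition}[Whitney \cite{Wh2}]\label{P2}
Near the origin, any smooth function $F(x,\tau)$ can be written as
$A(x,\tau^2)+\tau B(x,\tau^2)$, with $A$ and $B$ smooth in a neighborhood of
$(0,0)$.
\end{proposition}

\noindent{\bf Proof.} A smooth function $G$ that is odd in $\tau$ is $\tau$ times
the smooth even function $\int_0^1G_\tau(x,\theta\tau)\,d\theta$. So it suffices
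to write an even $F$ as $A(x,\tau^2)$. For the same reason, the operator
$D=\frac1{2\tau}\dd_\tau$ preserves smooth even functions. Put
$A(x,w)=F(x,\sqrt w)$ for $w\ge0$. All derivatives
$$
\dd_x^i\dd_w^jA(x,w)=(\dd_x^iD^jF)(x,\sqrt w),\qquad w>0,
$$
extend continuously to $w=0$. For $w<0$ put $A=a$, where $a$ is given by Borel's
lemma with $a_j=D^jF(\cdot,0)$. The derivatives from the two sides agree along
$w=0$, so $A$ is smooth. $\square$

\subsection{The umbrella and its singular set}

We can now construct the chart described in the Introduction.

\begin{Theorem}\label{main}
Suppose that a generating surface $\cW$ is regular at $\bar q$, and that
$W=\pi[\cW]$ has a generic singular characteristic point at $q=\pi[\bar q]$. Then,
near $q$:\\
a) the characteristic points of $W$ fill one smooth embedded curve, which $q$
divides into two simple singular curves;\\
b) $W$ is Whitney's umbrella: in suitable smooth coordinates on $\cW$ and $M$,
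centered at $\bar q$ and $q$, the projection is
$(\tau,\sigma)\mapsto(\tau^2,\sigma,\tau\sigma)$.
\end{Theorem}

\noindent{\bf Proof.} We use (\ref{jet}) and (\ref{cond}). Reversing the signs of
both $y$ and $z$ if necessary, we assume $u_{ss}>0$. By the implicit function
theorem, the characteristic set $u_s=0$ is a graph $s=h(x)$, and $h(0)=h'(0)=0$
because $u_s=u_{sx}=0$ at the origin. Put $c(x)=u(x,h(x))$. Taylor's formula in
$s$ gives $u=c(x)+(s-h(x))^2\,r(x,s)$ with $r$ smooth and positive. Set
$$
\tau=(s-h(x))\sqrt{r(x,s)}.
$$
Since $\tau_s>0$ near the origin, $(x,\tau)$ are parameters on $\cW$. The
characteristic set is $\tau=0$, and by Proposition \ref{P2} the map $f$ becomes
\begin{equation}\label{fold}
y=A(x,\tau^2)+\tau B(x,\tau^2),\qquad z=c(x)+\tau^2 .
\end{equation}
Recall that $y=u_x$. Differentiating the first equality in $s$ at $\tau=0$, we get
$$
u_{sx}(x,h(x))=\tau_s(x,h(x))\,B(x,0).
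$$
The left-hand side vanishes at $x=0$, and since $h'(0)=0$ its derivative there is
$u_{sxx}(0,0)\ne0$. Hence $B(0,0)=0$ and $B_x(0,0)\ne0$. Therefore $\tau$ and
$\sigma=B(x,\tau^2)$ are coordinates on $\cW$ centered at $\bar q$. Likewise,
replacing $z$, $x$ and $y$ in turn by
\begin{equation}\label{chart}
w_1=z-c(x),\qquad w_2=B(x,w_1),\qquad w_3=y-A(x,w_1),
\end{equation}
we obtain coordinates on $M$ centered at $q$. In them (\ref{fold}) reads
$f=(\tau^2,\sigma,\tau\sigma)$, which is b).

The characteristic set $\tau=0$ is mapped diffeomorphically onto the $w_2$-axis.
Along it the vectors $f_\tau=(0,0,\sigma)$ and $f_\sigma=(0,1,0)$ are independent
for $\sigma\ne0$. So the two open half-axes are simple singular curves, which is
a). $\square$

\vspace{5pt}

\noindent{\bf Remark.} Since $h'(0)=0$, the curve in a) is tangent at $q$ to the
horizontal curve $s=0$, as was also observed in \cite{Sh}. Note too that the proof
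applies to any vector field on $S_\Delta M$ satisfying (\ref{V}).

\subsection{Example: an umbrella in ${\mathbb H}^1$}

Realize the Heisenberg group as $\real^3$ with $X_1=\dd_x+y\,\dd_z$ and
$X_2=\dd_y$. Then $\omega=dz-y\,dx$ and $c_{12}^1=c_{12}^2=0$, so $\vp$ is constant
along $V$. On the surface (\ref{jet}) we have $\tan\vp=u_{xx}$. Thus every $u$ that
is a polynomial of degree at most $2$ in $x$ defines a minimal surface.

\begin{Ex}
The function $u=sx^2+s^2$ satisfies (\ref{cond}). It corresponds to the curve
$\Gamma(s)=(0,0,s^2,\arctan 2s)$ in the coordinates $(x,y,z,\vp)$. Here
$$
\tau=s+\frac{x^2}{2},\qquad u=-\frac{x^4}{4}+\tau^2,\qquad u_x=-x^3+2x\tau .
$$
So $\sigma=2x$, and on $W$ the chart (\ref{chart}) gives
$$
\Big(z+\frac{x^4}{4},\;2x,\;y+x^3\Big)=(\tau^2,\sigma,\tau\sigma).
$$
The two simple singular curves are the halves $x>0$ and $x<0$ of the curve
$(x,-x^3,-x^4/4)$, and $W$ crosses itself along the positive $z$-axis.
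\end{Ex}

\end{document}
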